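\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,slashed,cite}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\as}{\alpha_s}
\newcommand{\ab}{\bar\alpha}
\newcommand{\ep}{\epsilon}
\newcommand{\ttb}{t\bar t}
\newcommand{\ttz}{t\bar tZ}
\newcommand{\zb}{\bar z}
\newcommand{\nb}{\bar n}
\newcommand{\kb}{\bar k}
\newcommand{\cA}{{\cal A}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cX}{{\cal X}}
\newcommand{\bT}{{\bf T}}

\title{Two-loop QCD corrections to top-pair hadroproduction\\
in association with a soft $Z$ boson}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive the two-loop virtual contribution, of order $\as^4\alpha$, to the
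$\ttz$ cross section at leading power in the momentum and mass of the $Z$
boson. The result covers both partonic channels, all colour structures and all
closed quark loops, and keeps the full dependence on the top-pair kinematics.
It follows from a factorisation formula that reduces the $\ttz$ amplitude to
the known polarised $\ttb$ amplitude. The axial anomaly corrects the soft
factor at leading power, so that gluons also radiate, with a charge
proportional to their helicity. We give the charges of gluons, light quarks and
top quarks in closed form through two loops. The one remaining term is a colour
dipole, given by a finite integral, which cancels in parity-even unpolarised
observables.
\end{abstract}

\section{Introduction\label{sec:intro}}

A top pair produced together with a heavy boson $V=H,W^\pm,Z$ is one of the most
massive final states studied at the LHC. The $\ttz$ channel gives direct access
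to the neutral-current couplings of the top quark, and is a background to
$\ttb H$ production and to multi-lepton searches. Both its total rate and its
distributions have been measured~\cite{CMS,ATLAS}.

On the theory side, ref.~\cite{FHPSZ} computed the next-to-leading order (NLO)
electroweak term, of $\cO(\as^2\alpha^2)$, for all $\ttb V$ processes, and
combined it with the NLO QCD term of $\cO(\as^3\alpha)$. It identified the NNLO
QCD term, of $\cO(\as^4\alpha)$, as the other route to higher precision, which
was then out of reach. Predictions for $\ttz$ have since been extended to all
NLO coupling orders~\cite{FFHPSZ}, to off-shell final states~\cite{DLP}, and to
higher-order soft-gluon terms~\cite{Kulesza,Broggio,KF}. None of these contains
the two-loop amplitude.

NNLO results do exist for the other two bosons. They were first obtained by
computing all real-emission terms exactly and approximating the two-loop
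amplitude. The limit of a soft boson was used for $\ttb H$~\cite{ttH}, and was
combined with the high-energy limit for $\ttb W$~\cite{ttW}. Parts of those
amplitudes have now been computed without kinematic
approximations~\cite{ttWLC,ttHqq}. For $\ttz$, a family of two-loop integrals
has recently become available~\cite{ttZMI}, but we know of no result for the
two-loop amplitude, either exact or in the soft limit.

The known soft formulae do not carry over to the $Z$. The soft Higgs factor is
independent of spin, and the soft $W$ factor is an uncorrected eikonal current
on the incoming quarks. The $Z$ has an axial coupling to the top quark, which
acts on its spin and is renormalised. It also couples to closed quark loops. The
top and bottom triangles do not cancel in the soft limit, because the top is
heavy on the scale of the emission and the bottom is light. What is left is a
leading-power effect, absent from the gluon and top legs at tree level.

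The aim of this paper is to derive the complete soft limit of the $\ttz$
amplitude through two loops. The result is
eqs.~(\ref{eq:main})--(\ref{eq:Sres}), and the $\cO(\as^4\alpha)$ virtual term
of the cross section is eq.~(\ref{eq:virt2}). The only other input they require
is the polarised two-loop $\ttb$ amplitude, which is
known~\cite{CCP,Buccioni}. Our results hold at leading power in the soft limit.
They are not the exact two-loop amplitude, and we present no numerical
cross sections.

Our strategy is that of refs.~\cite{ttH,ttW}. The emission of a soft axial
current from external lines goes back to soft-pion physics~\cite{Adler65}, and
the link between the anomaly and gluon helicity to refs.~\cite{AR,CCM}. That
massless quark loops can correct a leading soft theorem was shown in
ref.~\cite{MSV} for photons, where the effect starts at three loops. The axial
form factor of the top quark is known~\cite{Cz,AC,Bern,FLSS}. What is new here
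is the factorisation formula, the two-loop charges of the incoming gluons and
quarks, the dipole term, and the resulting two-loop interference.

Section~\ref{sec:setup} sets the notation, derives the factorisation and
computes its ingredients. Section~\ref{sec:results} gives the amplitudes and the
cross sections, and sect.~\ref{sec:outlook} contains our conclusions.

\section{Definitions and calculation details\label{sec:setup}}

\subsection{Notation}

In the labelling of ref.~\cite{FHPSZ}, the terms of an observable that are of
first order in $\alpha$ read
\begin{equation}
\Sigma=\as^2\alpha\,\Sigma_{3,0}+\as^3\alpha\,\Sigma_{4,0}
+\as^4\alpha\,\Sigma_{5,0}+\ldots
\end{equation}
We are concerned with the two-loop part of $\Sigma_{5,0}$, for the processes
\begin{equation}
c(p_1)+\bar c(p_2)\to t(p_3)+\bar t(p_4)+Z(k)\,,\qquad c=q,g\,.
\end{equation}
The top has pole mass $m$, and the other $n_l=5$ quarks are massless. We use the
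five-flavour $\overline{\rm MS}$ coupling, set $T_F=1/2$, and define
\begin{equation}
\ab=\frac{\as(\mu)}{2\pi}\,,\qquad
b_0=\frac{11}{6}C_A-\frac23T_Fn_l\,,\qquad
X=\sum_n\ab^nX^{(n)}\,.
\end{equation}
For amplitudes, $n$ counts loops. Loop momenta have $d=4-2\ep$ dimensions and
external states have four. The $Z$ interaction is $-g_ZZ_\mu J^\mu$, with
\begin{equation}
J^\mu=\sum_f\bar f\gamma^\mu(v_f-a_f\gamma_5)f\,,\quad
g_Z=\frac{e}{2s_Wc_W}\,,\quad a_f=I^3_f\,,\quad v_f=I^3_f-2Q_fs_W^2\,.
\end{equation}
The soft limit is $k^\mu\sim m_Z\sim\lambda m$ with $\lambda\to0$, at fixed
couplings and at a fixed, generic $\ttb$ phase-space point.

The $\ttz$ and $\ttb$ amplitudes, $|\cM_Z\rangle$ and $|\cM\rangle$, are vectors
in spin and colour space. The colour operators obey $\sum_i\bT_i=0$. We write
$h_{1,2}=\pm1$ for the signs of the incoming helicities. The spin operators
$S_{3,4}^\mu$ are defined by $\bar u\gamma^\mu\gamma_5u=2mS^\mu$, so that
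$S^\mu=(0,\vec\sigma)$ in the rest frame. Finally,
\begin{equation}
n_i^\mu=\frac{p_i^\mu}{p_i\cdot k}\,,\qquad s_{1,2}=-2p_{1,2}\cdot k<0\,.
\end{equation}

\subsection{Factorisation\label{sec:fact}}

We rely on the standard decomposition of fixed-angle amplitudes into regions, in
its effective-theory form~\cite{BPS,BCDF,BN}; see ref.~\cite{LNS} for its use in
soft theorems. A loop momentum can be hard, of order $m$; collinear to $p_1$ or
$p_2$, with virtuality of order $\lambda m^2$; or soft, of order $\lambda m$.
There is no region collinear to $k$, because $k^2\sim\lambda^2m^2$.

At leading power the hard region gives the coefficient of an operator with one
field for each external parton. Soft gluons couple to these fields eikonally,
and a field redefinition turns their couplings into Wilson lines $Y_i$ at the
hard vertex~\cite{BPS}. This leaves five sectors that do not interact with each
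other: two heavy-quark sectors, two collinear ones, and the soft one.

Now insert $J^\mu$. An insertion in the hard subgraph can be Taylor-expanded in
$k$, and is of order $\lambda^0$. An insertion that converts a collinear quark
into a soft one needs a second soft-quark coupling to close the fermion line,
and is also power suppressed. The rest of the current is a sum of one term per
sector. Each term is a colour singlet, and is therefore unchanged by the field
redefinition. Thus at order $1/\lambda$ the $Z$ is emitted by exactly one
sector, and the hard coefficient and the other sectors are those of
$|\cM\rangle$. It follows that
\begin{equation}
|\cM_Z\rangle=g_Z\,\varepsilon^*_\mu(k)\,\cJ^\mu\,|\cM\rangle+\cO(\lambda^0)\,,
\label{eq:fact}
\end{equation}
where $\cJ^\mu$ is the sum over sectors of the matrix element of
$-i\int d^4x\,e^{ik\cdot x}J^\mu(x)$, divided by the same matrix element without
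the current. Here and below, power counting is up to logarithms of $\lambda$.

\paragraph{Heavy-quark sectors.}
The current matches onto the bilinears
$v_tp^\mu/m-a_tC\gamma^\mu\gamma_5$ of the heavy-quark field. The coefficient
$C$ is the on-shell axial form factor at zero momentum transfer. The vector
coefficient is fixed by current conservation. After the redefinition the
heavy-quark field is free, which is the statement of spin symmetry~\cite{IW}.
The matrix elements are then given by their tree-level values:
\begin{equation}
\cJ^\mu_{\ttb}=v_t\,(n_3^\mu-n_4^\mu)-a_t\,C\,Y^\mu\,,\qquad
Y^\mu=\frac{mS_3^\mu}{p_3\cdot k}+\frac{mS_4^\mu}{p_4\cdot k}\,.
\label{eq:Jtop}
\end{equation}

\paragraph{Collinear sectors.}
Let $\nb$ be a light-like vector with $\nb\cdot p_i\neq0$. Only the component of
the current along $p_i$ is leading, and $k$ enters only through $p_i\cdot k$. We
may thus replace $k$ by $\kb=\nb\,(p_i\cdot k)/(\nb\cdot p_i)$. Let $\Phi$ be
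the gauge-invariant collinear field. In the gauge $\nb\cdot A=0$ it is the large
component of the quark field, or the transverse gluon field. For any
colour-singlet current $j$, define a charge $Q_i[j]$ by
\begin{equation}
-i\int d^4x\,e^{i\kb\cdot x}\langle0|T\,\nb\cdot j(x)\,\Phi(0)|p_i\rangle
=-Q_i[j]\;\nb\cdot n_i\;\langle0|\Phi(0)|p_i\rangle\,.
\label{eq:Qdef}
\end{equation}
It depends on the kinematics only through $s_i$. It is diagonal in helicity,
because $\kb$ has no transverse components. The sector contributes
$-Q_i[J]\,n_i^\mu$ to $\cJ^\mu$.

Since $\nb\propto\kb$, the charge is fixed by the Ward identity of $j$. The
vector part of $J$ is conserved and gives the free charge $v_i$, which is $v_q$,
$-v_q$ or $0$ for a quark, an antiquark or a gluon. The axial part is anomaly
free, and its divergence is $2a_tm\,\bar t\,i\gamma_5t$. By parity,
\begin{equation}
Q_i[J]=v_i-h_i\,\cA_i(s_i)\,,\qquad \cA_i^{(0)}=a_c\,,
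\label{eq:Adef}
\end{equation}
where $a_c=a_q$ for quarks and antiquarks and $a_c=0$ for gluons. All loop
corrections to $\cA_i$ come from the insertion of that divergence, and are
proportional to $a_t$.

\paragraph{Soft sector.}
Its contribution is the colour operator
\begin{equation}
\cS^\mu=-i\int d^4x\,e^{ik\cdot x}
\langle0|T\,J^\mu(x)\,Y_1Y_2Y_3Y_4|0\rangle\,,
\label{eq:Sdef}
\end{equation}
since the matrix element without the current is scaleless and equal to one. Here
the $Z$ couples to a loop of soft quarks.

These definitions hold to all orders. We now evaluate $C$, $\cA_i$ and $\cS^\mu$
through $\cO(\ab^2)$.

\subsection{The quark triangle}

To avoid sign conventions for the Levi-Civita tensor, we introduce
\begin{equation}
K^{\mu\beta\alpha}(l)=-\tfrac12\,
{\rm tr}\big(\gamma^\mu\gamma_5\gamma^\beta\slashed l\gamma^\alpha\big)\,.
\end{equation}
For an on-shell gluon of momentum $l$ and helicity $h$ one has
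$K^{\mu\beta\alpha}\varepsilon^*_\beta\varepsilon_\alpha=2h\,l^\mu$. Hence $K$ is
the two-gluon vertex of the Chern--Simons current $K^\mu$, normalised so as to
count gluon helicity. Contracting the two Levi-Civita tensors gives, for any
vector $b$ in four dimensions,
\begin{equation}
\gamma_\beta\slashed b\gamma_\alpha\,K^{\mu\beta\alpha}(l)
=4\big(b\cdot l\,\gamma^\mu-b^\mu\slashed l\big)\gamma_5\,.
\label{eq:dirac}
\end{equation}

Consider two incoming gluons $(l_1,\alpha)$ and $(l_2,\beta)$, with
$l_1+l_2=k$. The one-loop vertex of $\bar f\gamma^\mu\gamma_5f$, for a quark of
mass $m_f$, is $-\ab\,\Delta_{m_f}^{\mu\beta\alpha}$ times the unit colour
matrix~\cite{Ros,Adler69}. After using the Schouten identity, it reads
\begin{align}
\Delta^\mu_{m_f}&=2\int[dx]\,
\frac{x_2x_3\,l_1^2\,K^\mu(-l_2)+x_1x_3\,l_2^2\,K^\mu(l_1)
+x_1x_2\,k^\mu\,k\cdot K(l_1)}{D-m_f^2+i0}\,,
\label{eq:tri}\\
D&=x_2x_3\,l_1^2+x_1x_3\,l_2^2+x_1x_2\,k^2\,,\qquad
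[dx]=d^3x\,\delta(1-x_1-x_2-x_3)\,.\nonumber
\end{align}
The indices $\beta\alpha$ are understood. We have omitted terms proportional to
$l_1^\alpha$ or $l_2^\beta$. They vanish at $k=0$, upon contraction with
$k_\mu$, and upon contraction with conserved gluon currents.

The vector triangle vanishes by Furry's theorem, and the axial triangles of the
first two generations cancel. What remains is $a_t$ times the difference of the
top and bottom loops. Using $k\cdot K(l_1)=k\cdot K(-l_2)$, one finds
\begin{equation}
-\ab\,k_\mu\big(\Delta^\mu_m-\Delta^\mu_0\big)=\ab\,\rho\;k\cdot K(l_1)\,,
\qquad\rho=2\int[dx]\,\frac{m^2}{m^2-D}\,.
\label{eq:tb}
\end{equation}
At $k=0$, with $l_1=l$, the same relation holds without the contraction:
\begin{equation}
-\ab\big(\Delta^\mu_m-\Delta^\mu_0\big)=\ab\,\rho(l^2)\,K^\mu(l)\,,\qquad
\rho(l^2)=\int_0^1dy\,\frac{M_y^2}{M_y^2-l^2}\,,\quad
M_y^2=\frac{m^2}{y(1-y)}\,.
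\label{eq:tb0}
\end{equation}

\subsection{The charge of the top quark}

The diagrams in which the current is attached to the open top line give the
zero-recoil coefficient $\eta_A$ of refs.~\cite{Cz,AC}. With one heavy flavour,
\begin{align}
\eta_A&=1-\ab\,C_F+\ab^2C_F\Big[\eta-b_0\ln\frac{\mu^2}{m^2}\Big]\,,\nonumber\\
\eta&=C_F\Big(\frac{2\pi^2}{3}-\frac{373}{36}\Big)
+(C_A-2C_F)\Big(\frac{2\pi^2}{3}\ln2-\frac{\pi^2}{3}-\zeta_3-\frac{143}{36}\Big)
\nonumber\\
&\quad+T_F\Big(\frac{115}{9}-\frac{4\pi^2}{3}\Big)+\frac79\,T_Fn_l\,.
\label{eq:eta}
\end{align}

The triangle diagrams add a term $\delta C$. It is contained in
refs.~\cite{Bern,FLSS}, but we derive it here because this tests the sign and
normalisation of eq.~(\ref{eq:tri}). From eq.~(\ref{eq:tb0}),
\begin{equation}
\delta C\;\bar u\gamma^\mu\gamma_5u=-\frac{\ab^2C_F}{2}\int\frac{d^4l}{i\pi^2}\,
\rho(l^2)\,
\frac{\bar u\gamma_\beta(\slashed p-\slashed l+m)\gamma_\alpha u\;
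K^{\mu\beta\alpha}(l)}{(l^2)^2\,(l^2-2p\cdot l)}\,.
\label{eq:dC}
\end{equation}
Since $K$ is antisymmetric in $\alpha\beta$, the Dirac equation makes the terms
$\slashed p$ and $m$ cancel. By eq.~(\ref{eq:dirac}), the numerator is then
$-4\bar u(l^2\gamma^\mu-l^\mu\slashed l)\gamma_5u$. Under the integral this
equals $-\frac43[2l^2+(p\cdot l)^2/m^2]\,\bar u\gamma^\mu\gamma_5u$. After a Wick
rotation, with $l^2=-P^2$ and $p\cdot l=imP\cos\theta$,
\begin{equation}
\delta C=2\ab^2C_F\int_0^\infty dP^2\,\rho(-P^2)\,\frac2\pi\int_0^\pi
d\theta\,\sin^2\theta\;\frac{2+\cos^2\theta}{3\,(P^2+4m^2\cos^2\theta)}\,.
\end{equation}
Set $P^2=m^2(1-x)^2/x$. Then $\rho=-2x\ln x/(1-x^2)$, and the angular average is
$x(9-x)/[12m^2(1-x)]$. Therefore
\begin{equation}
\delta C=-\frac{\ab^2C_F}{3}\int_0^1dx\,\frac{(9-x)\ln x}{1-x}
=\ab^2C_F\Big(\frac{4\pi^2}{9}+\frac13\Big)\,.
\label{eq:dCres}
\end{equation}
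This agrees with the zero-momentum limit of the massive minus the massless
singlet form factor of ref.~\cite{FLSS}.

\subsection{The charges of the incoming partons\label{sec:coll}}

The virtualities in the collinear sectors are of order $|s_i|\ll m^2$, so the
top can be integrated out. We use the operator relation of ref.~\cite{CKSB}
(eqs.~(8), (15) and (19) there), which in our normalisation is
\begin{equation}
2m\,\bar t\,i\gamma_5t\;\to\;\partial_\mu\bigg\{
\ab\Big(1-\frac{\ab\,b_0}{\ep}\Big)K^\mu
+\ab^2C_F\Big(-\frac{3}{2\ep}+\frac32\ln\frac{m^2}{\mu^2}+\frac34\Big)J_5^\mu
\bigg\}+\cO(\ab^3)\,.
\label{eq:dec}
\end{equation}
Here $K^\mu$ is the bare Chern--Simons current, with a four-dimensional
Levi-Civita tensor, and $J_5^\mu$ is the axial current summed over the five
light flavours. The leading term is eq.~(\ref{eq:tb}) with $\rho=1$. Hence
\begin{equation}
h_i\,\frac{\cA_i-a_c}{a_t}=\ab\Big(1-\frac{\ab\,b_0}{\ep}\Big)Q_i[K]
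+\ab^2C_F\Big(-\frac{3}{2\ep}+\frac32\ln\frac{m^2}{\mu^2}+\frac34\Big)Q_i[J_5]\,.
\label{eq:AQ}
\end{equation}
We need $Q_i[J_5]$ only at tree level, where it is $h_i$ for a quark and zero
for a gluon. The two-loop problem is thus reduced to the one-loop calculation of
$Q_i[K]$.

\paragraph{A one-loop formula.}
We use light-front perturbation theory~\cite{LB}, in the gauge $\nb\cdot A=0$ and
with $\nb\cdot x$ as time. The phase in eq.~(\ref{eq:Qdef}) depends only on this
time, so the current integrates to its light-front charge ${\sf Q}$, which
annihilates the vacuum. The time integral gives
\begin{equation}
Q[j]=s\,\frac{\langle0|\Phi\,(s-{\sf M}^2)^{-1}\,{\sf Q}\,|p\rangle}
{\langle0|\Phi|p\rangle}\,,
\label{eq:res}
\end{equation}
where ${\sf M}^2$ is the mass operator and ${\sf M}^2|p\rangle=0$. In this gauge
the cubic term of $\nb\cdot K$ vanishes. The corresponding ${\sf Q}$ conserves
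the number of partons, and acts on each gluon polarisation as the generator of
rotations in the physical transverse plane.

Let $q_0$ be the eigenvalue of ${\sf Q}$ on the bare one-parton state, and write
${\sf Q}=q_0+({\sf Q}-q_0)$. The first term contributes exactly $q_0$ to
eq.~(\ref{eq:res}). The second acts, at lowest order, on the two-parton
component $\psi=-U/M^2$ of $|p\rangle$, where $U$ is the splitting vertex and
$M$ the mass of the pair. The resolvent takes this component back to one parton
with amplitude $U^\dagger/[s(s-M^2)]$. Therefore
\begin{equation}
Q[j]=q_0+\sum_{\rm pairs}\psi^\dagger({\sf Q}-q_0)\,\psi\;\frac{M^2}{M^2-s}\,.
\end{equation}
A pair with momentum fractions $z$ and $\zb=1-z$ and relative transverse
momentum $\kappa$ has $M^2=\kappa^2/(z\zb)$. The sum over $\psi^\dagger\psi$ is
the usual collinear measure
\[
\ab\,\frac{e^{\ep\gamma_E}}{\Gamma(1-\ep)}\,dz\,\frac{d\kappa^2}{\kappa^2}
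\Big(\frac{\mu^2}{\kappa^2}\Big)^{\ep}
\]
times the $d$-dimensional splitting kernel. Call $R(z,\ep)$ the kernel with
${\sf Q}-q_0$ inserted. Using
$\int_0^\infty dM^2(M^2)^{-\ep}/(M^2-s)=\Gamma(\ep)\Gamma(1-\ep)(-s)^{-\ep}$, we
obtain
\begin{equation}
Q[j]=q_0+\ab\,e^{\ep\gamma_E}\,\Gamma(\ep)\Big(\frac{\mu^2}{-s}\Big)^{\ep}
\int_0^1dz\,(z\zb)^{-\ep}R(z,\ep)\,.
\label{eq:master}
\end{equation}

\paragraph{Gluons.}
For $j=K$ one has $q_0=h$. A gluon with transverse polarisation index $i$ splits
into gluons $(z,j)$ and $(\zb,l)$ with a wave function proportional to
\begin{equation}
\psi_{i;jl}=\frac{\hat\kappa^j\delta^{il}}{z}
+\frac{\hat\kappa^l\delta^{ij}}{\zb}-\hat\kappa^i\delta^{jl}\,.
\label{eq:ggg}
\end{equation}
We average the unit vector $\hat\kappa$ over $N=2-2\ep$ transverse dimensions.
The unpolarised kernel is
\begin{equation}
2C_A\,z\zb\;\overline{\psi_{i';jl}\,\psi_{i;jl}}=\delta^{i'i}P_{gg}\,,\qquad
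P_{gg}=2C_A\Big(\frac z\zb+\frac\zb z+z\zb\Big)\,.
\end{equation}
Next insert the antisymmetric rotation generator $E$ on the index $j$. The
squares of the first and third terms of eq.~(\ref{eq:ggg}) vanish, and the
square of the second gives $E/\zb^2$. The three interferences give
$2E/(Nz\zb)$, $2E/(Nz)$ and $-2E/(N\zb)$. The kernel is then $E\,\Delta P_{gg}$,
with
\begin{equation}
\Delta P_{gg}=2C_A\,z\zb\Big(\frac1{\zb^2}+\frac4{Nz}\Big)
=2C_A\Big(\frac z\zb+\frac{2\zb}{1-\ep}\Big)\,,
\end{equation}
which agrees through $\cO(\ep)$ with ref.~\cite{Vog}.

The two-gluon state has a symmetry factor $1/2$, and the generator acts on
either gluon. A quark pair has ${\sf Q}=0$, and its kernel is
$P_{qg}=T_F[1-2z\zb/(1-\ep)]$. Hence
$R=h\,(\Delta P_{gg}-\frac12P_{gg}-n_lP_{qg})$. The weight in
eq.~(\ref{eq:master}) is symmetric under $z\leftrightarrow\zb$. Symmetrising $R$
removes all endpoint singularities:
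\begin{equation}
h\,R\;\to\;C_A\Big(\frac{2}{1-\ep}-z\zb\Big)
-T_Fn_l\Big(1-\frac{2z\zb}{1-\ep}\Big)\,.
\end{equation}
Through $\cO(\ep)$, $\int dz\,(z\zb)^{-\ep}=1+2\ep$ and
$\int dz\,(z\zb)^{1-\ep}=\frac16(1+\frac53\ep)$. Thus
\begin{equation}
Q_g[K]=h\,\bigg\{1+\ab\Big[\frac{b_0}{\ep}+b_0\ln\frac{\mu^2}{-s}
+\frac{103}{18}C_A-\frac{10}{9}T_Fn_l\Big]\bigg\}\,.
\label{eq:Qg}
\end{equation}

\paragraph{Quarks.}
Now $q_0=0$ and $R=h\,\Delta P_{gq}$, where
$\Delta P_{gq}=C_F(2-z+2\ep\zb)+\cO(\ep^2)$ for a four-dimensional Levi-Civita
tensor~\cite{Vog}. With $\int dz\,(2-z)\ln(z\zb)=-3$ we find
\begin{equation}
Q_q[K]=h\,\ab\,C_F\Big[\frac{3}{2\ep}+\frac32\ln\frac{\mu^2}{-s}+4\Big]\,.
\label{eq:Qq}
\end{equation}
The poles of eqs.~(\ref{eq:Qg}) and~(\ref{eq:Qq}) cancel in eq.~(\ref{eq:AQ}).
The finite results are eqs.~(\ref{eq:Ag}) and~(\ref{eq:Aq}) below.

\paragraph{A four-dimensional calculation of the quark charge.}
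The constants above depend on $\cO(\ep)$ terms, and so on a consistent treatment
of the Levi-Civita tensor. We test this by recomputing $\cA_q$ covariantly, with
no regulator and without eq.~(\ref{eq:dec}).

We use the vertex of eq.~(\ref{eq:tb}) with $k=\kb$. It vanishes when a gluon
index is contracted with $\nb$, so the Wilson line in $\Phi$ does not
contribute. The only diagram is the massless analogue of eq.~(\ref{eq:dC}), with
gluon momenta $l$ and $l-\kb$. Let $z=\nb\cdot l/\nb\cdot p$. The transverse
part of $l$ integrates to zero, so that
$\slashed l\to\slashed\nb\,p\cdot l/\nb\cdot p$ when acting on $\gamma_5u$.
Equation~(\ref{eq:dirac}) then gives the numerator
\[
4\,(z\,p\cdot l-l^2)\,\slashed\nb\gamma_5u
=-2\big[(2-z)\,l^2+z\,(l-p)^2\big]\,\slashed\nb\gamma_5u\,,
\]
and therefore
\begin{equation}
\frac{\cA_q-a_q}{a_t}=\ab^2C_F\int\frac{d^4l}{i\pi^2}\,\rho\,
\bigg[\frac{2-z}{(l-\kb)^2(l-p)^2}+\frac{z}{l^2(l-\kb)^2}\bigg]\,.
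\end{equation}
The second term is proportional to $\nb\cdot\kb=0$. In the first we shift
$l\to l+\kb$. The two gluon virtualities in $\rho$ differ by $zs$, so up to
$\cO(s/m^2)$ we may use eq.~(\ref{eq:tb0}), in the form
$\rho/l^2=\int dy\,[1/l^2-1/(l^2-M_y^2)]$. The difference of two-point integrals
gives
\begin{equation}
\frac{\cA_q-a_q}{a_t}=\ab^2C_F\int_0^1dy\int_0^1dz\,(2-z)\ln\frac{M_y^2}{-zs}
=\ab^2C_F\Big[\frac32\ln\frac{m^2}{-s}+\frac{19}{4}\Big]\,.
\label{eq:Aq4}
\end{equation}
Equations~(\ref{eq:AQ}) and~(\ref{eq:Qq}) give the same logarithm, and the
constant $4+\frac34=\frac{19}4$. The two calculations agree.

\subsection{The soft sector\label{sec:soft}}

The soft quark loop must be joined to the Wilson lines by at least two gluons,
so $\cS^\mu$ starts at $\cO(\ab^2)$. At this order the top loop is suppressed by
$k^2/m^2$, and the vertex of $J^\mu$ is $-a_t\ab\,\Delta_0^\mu$. The two gluons
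are in a colour singlet. Each is therefore emitted by the eikonal current
\begin{equation}
j^\alpha(l)=g_s\sum_i\bT_i\,\frac{p_i^\alpha}{p_i\cdot l+i\sigma_i0}\,,\qquad
\sigma_{1,2}=-1\,,\quad\sigma_{3,4}=+1\,,
\end{equation}
which is conserved. Equation~(\ref{eq:Sdef}) becomes
\begin{equation}
\cS^\mu=-\frac i2\,a_t\ab\int\frac{d^4l_1}{(2\pi)^4}\,
\frac{j_\alpha(l_1)\cdot j_\beta(l_2)}{l_1^2\,l_2^2}\,\Delta_0^{\mu\beta\alpha}\,.
\end{equation}
Terms with both gluons on the same line vanish by antisymmetry. For a pair of
lines $(i,j)$, only the part of $l_1$ orthogonal to $p_i$ and $p_j$ enters $K$.
After integration it is proportional to the analogous part $k_\perp$ of $k$. The
$k^\mu$ term of eq.~(\ref{eq:tri}) then vanishes, and the other two are equal
once summed over $i$ and $j$. The result is eq.~(\ref{eq:Sres}) below, with
\begin{equation}
f_{ij}=\int\frac{d^4l}{i\pi^2}\int[dx]\;\frac{l\cdot k_\perp}{k_\perp^2}\;
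\frac{x_1x_3}{(D+i0)\,(l^2+i0)\,(p_i\cdot l+i\sigma_i0)\,
\big(p_j\cdot(k-l)+i\sigma_j0\big)}\,,
\label{eq:fij}
\end{equation}
where $D$ is evaluated at $l_1=l$ and $l_2=k-l$.

This integral is finite by power counting. The numerator vanishes linearly when
$l$ is soft or collinear to $p_i$, which removes the logarithmic divergences of
those regions. When $k-l$ is soft or collinear to $p_j$, its propagator has been
cancelled, and the $x$ integral is only logarithmically singular. At large $l$
the integrand falls as $l^{-5}$. Finally, a region in which $l$ has a large
component $\Lambda$ along a massless line, with $l_\perp^2\lesssim m_Z\Lambda$,
contributes at most $\cO(\Lambda^{-1/2})$.

\section{Results\label{sec:results}}

\subsection{Amplitudes}

The infrared poles of $|\cM_Z\rangle$ and $|\cM\rangle$ are removed by the same
spin-independent colour operator~\cite{FNPY}, up to power corrections. Through
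two loops $\cJ^\mu$ is finite, and its only colour-dependent term multiplies the
Born amplitude. Equation~(\ref{eq:fact}) therefore holds also for the finite
remainders $|\cF_Z\rangle$ and $|\cF\rangle$, with $\cJ^\mu$ taken at $\ep=0$.
Our main result is
\begin{equation}
|\cF_Z\rangle=g_Z\,\varepsilon^*_\mu(k)\,
\big(\cV^\mu+\cX^\mu+\cS^\mu\big)\,|\cF\rangle+\cO(\lambda^0)\,,
\label{eq:main}
\end{equation}
where
\begin{align}
\cV^\mu&=v_t\,(n_3^\mu-n_4^\mu)-v_1n_1^\mu-v_2n_2^\mu\,,\\
\cX^\mu&=\cA_1h_1n_1^\mu+\cA_2h_2n_2^\mu-a_t\,C\,Y^\mu\,,
\end{align}
and, up to terms of $\cO(\ab^3)$,
\begin{align}
\cA_g&=a_t\,\ab+a_t\,\ab^2\Big[b_0\ln\frac{\mu^2}{2p_i\cdot k}
+\frac{103}{18}C_A-\frac{10}{9}T_Fn_l\Big]\,,\label{eq:Ag}\\
\cA_q=\cA_{\bar q}&=a_q+a_t\,\ab^2C_F\Big[\frac32\ln\frac{m^2}{2p_i\cdot k}
+\frac{19}{4}\Big]\,,\label{eq:Aq}\\
C&=1-\ab\,C_F+\ab^2C_F\Big[\eta+\frac{4\pi^2}{9}+\frac13
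-b_0\ln\frac{\mu^2}{m^2}\Big]\,,\label{eq:C}\\
\cS^\mu&=a_t\,\ab^2\sum_{i\ne j}\bT_i\cdot\bT_j\;
K^{\mu\beta\alpha}(k)\,p_{j\beta}\,p_{i\alpha}\;f_{ij}\,.\label{eq:Sres}
\end{align}
The quantities $Y^\mu$, $\eta$ and $f_{ij}$ are given in eqs.~(\ref{eq:Jtop}),
(\ref{eq:eta}) and~(\ref{eq:fij}). The remainder $|\cF\rangle$ may be evaluated
at any on-shell $\ttb$ point that differs from the actual momenta by
$\cO(\lambda m)$. The formula applies to all three polarisations of the $Z$.

\begin{table}
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|ccc}
 & tree level & one loop & two loops\\
\hline
$C$ & $1$ & $-\frac43$ & $0.174-\frac{46}{9}\ln\frac{\mu^2}{m^2}$\\
$\cA_q$ & $a_q$ & $0$ & $a_t\big(\frac{19}{3}+2\ln\frac{m^2}{2p_i\cdot k}\big)$\\
$\cA_g$ & $0$ & $a_t$ &
$a_t\big(\frac{259}{18}+\frac{23}{6}\ln\frac{\mu^2}{2p_i\cdot k}\big)$\\
\end{tabular}
\caption{Coefficients of $\ab^n=(\as/2\pi)^n$ in the axial charges, for three
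colours and five light flavours.\label{tab:charges}}
\end{table}

Table~\ref{tab:charges} lists the coefficients for the Standard Model. Quark
triangles matter on every leg. They generate the whole of the gluon charge, and
the whole of the correction to the light-quark charge. In the two-loop
coefficient of $C$ at $\mu=m$ they contribute $+6.293$, which almost cancels the
$-6.119$ of the other diagrams.

Besides the checks in sect.~\ref{sec:setup}, the gluon charge passes four
further tests.
\begin{itemize}
\item Its one-loop term follows directly from eq.~(\ref{eq:tri}) with the full
momentum $k$. For $l_1^2=0$ and $k^2\ll|l_2^2|\ll m^2$ one has
$\Delta_0\to K(l_1)$ and $\Delta_m\to0$.
\item It is independent of $\mu$ to the order computed.
\item Its $n_l$ term is the one-loop charge times the quark vacuum polarisation
of the off-shell gluon,
$-\frac23\ab\,T_Fn_l\,[\ln(\mu^2/|s_i|)+\frac53]$.
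\item It has no $C_F$ term, as required by the absence of abelian two-loop
corrections to the massless triangle~\cite{Vain,JT}.
\end{itemize}
The constant $103C_A/18$ has been obtained by one method only. That method is
the one which eq.~(\ref{eq:Aq4}) confirms for quarks.

\subsection{Virtual contributions to the cross section}

The sum over $Z$ polarisations gives
$\Pi_{\mu\nu}=-g_{\mu\nu}+k_\mu k_\nu/m_Z^2$. We abbreviate
$A^\mu\Pi_{\mu\nu}B^\nu$ as $A\Pi B$, and define the spin-correlated $\ttb$
interferences
\begin{equation}
\langle O\rangle_n={\rm Re}\,\langle\cF^{(0)}|\,O\,|\cF^{(n)}\rangle\,,
\end{equation}
summed over all spins and colours. When eq.~(\ref{eq:main}) is interfered with
its Born limit, three kinds of terms drop out.

First, the interference of $\cV$ with $\cX$ vanishes. QCD conserves parity, and
$2\to2$ kinematics has only three independent momenta. Hence
$\langle h_i\rangle_n=0$, and $\langle S_j^\mu\rangle_n$ is proportional to the
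normal $\epsilon^{\mu\nu\rho\sigma}p_{1\nu}p_{2\rho}p_{3\sigma}$ to the
scattering plane. The vector $\cV$ lies in that plane and obeys $k\cdot\cV=0$.

Second, the interference of $\cX^{(0)}$ with $\cS$ vanishes. It involves Born
expectation values of $\bT_k\cdot\bT_l$ times a single $h_i$ or $S_j^\mu$. These
are real, because the operators are Hermitian. On the other hand, the Born
amplitude has no absorptive part, and the colour sums are real. A single spin
insertion brings exactly one factor $i\epsilon^{\mu\nu\rho\sigma}$ into an
otherwise real expression. The expectation values are thus also imaginary, and
must be zero.

Third, the interference of $\cV$ with $\cS$ is a sum of scalar functions times
$\epsilon_{\mu\nu\rho\sigma}\,p_l^\mu k^\nu p_i^\rho p_j^\sigma$. It changes sign
when the event is reflected in a plane that contains the beams, and so cancels
in any observable that is invariant under such reflections. This includes the
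total rate and the six distributions in transverse momentum, invariant mass and
rapidity considered in ref.~\cite{FHPSZ}.

It remains to evaluate $W_n=\cX^{(0)}\Pi\cX^{(n)}$. With $m_T^2=m_Z^2+k_T^2$ the
squared transverse mass of the $Z$, we have
\begin{equation}
n_1\Pi n_1=n_2\Pi n_2=\frac1{m_Z^2}\,,\qquad
n_1\Pi n_2=\frac1{m_Z^2}-\frac2{m_T^2}\,,\qquad
\tfrac12\{S_j^\mu,S_j^\nu\}=-g^{\mu\nu}+\frac{p_j^\mu p_j^\nu}{m^2}\,.
\end{equation}
In the $q\bar q$ channel $h_1h_2=-1$, and in the $gg$ channel $a_c=0$. In both
cases
\begin{equation}
W_n=\frac{2a_c}{m_T^2}\big(\cA_1^{(n)}+\cA_2^{(n)}\big)
-a_t\sum_{i=1,2}\big(\cA_i^{(n)}+a_c\,C^{(n)}\big)\,O_i+a_t^2\,C^{(n)}\,O_{\ttb}\,,
\label{eq:Wn}
\end{equation}
where
\begin{align}
O_i&=h_i\;n_i\Pi Y\,,\\
O_{\ttb}&=\frac{2}{m_Z^2}+\frac{2m^2}{(p_3\cdot k)^2}+\frac{2m^2}{(p_4\cdot k)^2}
+\frac{2m^2\,S_3\Pi S_4}{(p_3\cdot k)(p_4\cdot k)}\,.
\end{align}
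Summing over all polarisations and colours, we obtain
\begin{align}
\langle\cF_Z^{(0)}|\cF_Z^{(0)}\rangle
&=g_Z^2\,\langle W_0-\cV^2\rangle_0\,,\label{eq:virt0}\\
2\,{\rm Re}\,\langle\cF_Z^{(0)}|\cF_Z^{(1)}\rangle
&=2g_Z^2\,\Big[\langle W_0-\cV^2\rangle_1+\langle W_1\rangle_0\Big]\,,
\label{eq:virt1}\\
2\,{\rm Re}\,\langle\cF_Z^{(0)}|\cF_Z^{(2)}\rangle
&=2g_Z^2\,\Big[\langle W_0-\cV^2\rangle_2+\langle W_1\rangle_1
+\langle W_2\rangle_0-\langle\cV\cdot\cS^{(2)}\rangle_0\Big]\,.
\label{eq:virt2}
\end{align}
The right-hand sides are of order $\lambda^{-2}$, and the neglected terms of
order $\lambda^{-1}$. The last term of eq.~(\ref{eq:virt2}) is the parity-odd
one. For parity-even observables the integral $f_{ij}$ is therefore not needed,
and the coefficients in eq.~(\ref{eq:virt2}) are rational functions of the
kinematics and single logarithms.

The $\ttb$ input consists of the unpolarised interference, the top--antitop spin
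correlation $\langle S_3^\mu S_4^\nu\rangle_n$, and the correlation
$\langle h_iS_j^\mu\rangle_n$ between an incoming helicity and a top spin. All
three can be formed from the amplitudes of refs.~\cite{CCP,Buccioni}. The
anomalous gluon charge enters through the last of them, and so survives for
unpolarised beams. For instance, in the $gg$ channel
\begin{equation}
W_1=-a_t^2\,\big(O_1+O_2+C_F\,O_{\ttb}\big)\,.
\end{equation}
The anomaly thus contributes at the same order in $\as$ and in $\lambda$ as the
ordinary vertex correction on the top legs.

\section{Conclusions and outlook\label{sec:outlook}}

We have derived the soft limit of the $\ttz$ amplitudes through two loops in
QCD, in both partonic channels and in full colour. This gives the two-loop
virtual term of $\cO(\as^4\alpha)$ in that limit, one order in $\as$ beyond the
complete NLO predictions. It is the counterpart for $\ttz$ of the formulae with
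which the first NNLO results for $\ttb H$ and $\ttb W$ were obtained.

The soft $Z$ factor acts on the spins of all four partons. On the top legs it is
multiplied by the zero-recoil axial charge. On the incoming legs the anomaly
induces charges that depend logarithmically on $p_i\cdot k$, starting at one
loop for gluons and at two loops for quarks. A soft bottom loop adds a colour
dipole, whose unpolarised interference is purely parity odd.

The main limitation is that $m_Z/m\simeq0.53$ is not small. The same is true of
the corresponding ratios for $\ttb H$ and $\ttb W$. There the approximation was
applied only to the two-loop term, was rescaled by the exact Born cross section,
and was assigned an uncertainty from its performance at one
loop~\cite{ttH,ttW}. Equations~(\ref{eq:virt0}) and~(\ref{eq:virt1}) allow the
same procedure for $\ttz$. That numerical study, and the combination with the
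real-emission terms, remain to be done. Independently of its accuracy at the
physical $Z$ mass, eq.~(\ref{eq:main}) is a limit that an exact two-loop
amplitude must reproduce, including its axial quark loops.

\end{document}
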